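\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Rogers--Shephard inequality for $L_2$-zonoids]{An elementary proof of the $L_2$-Rogers--Shephard inequality for asymmetric $L_2$-zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fradelizi, Manui, Meyer and Ndiaye proved that every asymmetric $L_2$-zonoid $Z\subset\R^n$ satisfies $|Z\oplus_2-Z|\le 2^n|Z|$, and they determined the equality cases. Their proofs rest on the reverse Brascamp--Lieb inequality and on the description of its extremizers. We prove the full theorem by induction on the dimension, using only the two standard formulas that express the volumes of a convex body and of its projections as surface integrals. The key estimate is obtained by completing a square, and the equality cases follow from the same induction by linear algebra. The sharp inequality for projections of $B_2^m\cap\R^m_+$, with its equality cases, is a special case.
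\end{abstract}

\maketitle

\section{Introduction}

\subsection{\texorpdfstring{$L_p$}{Lp}-Rogers--Shephard inequalities}
Let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior, and let $|K|$ be its volume. Rogers and Shephard \cite{RS-57,RS-58} determined how much the volume can grow when $K$ is combined with its reflection $-K$. If $0\in K$, then
\begin{equation}\label{eq:RS}
|K-K|\le\binom{2n}{n}|K|\qquad\text{and}\qquad|\conv(K,-K)|\le2^n|K|.
\end{equation}
The two sets on the left are the extreme members of a family due to Firey \cite{F-62}. Write $h_K(y)=\max_{x\in K}\ip xy$ for the support function. The $L_p$-sum of two compact convex sets containing the origin is given by
\[
h_{K\oplus_pL}^p=h_K^p+h_L^p,
\]
and \eqref{eq:RS} concerns $K\oplus_p-K$ for $p=1$ and $p=\infty$. For the remaining values of $p$, the sharp bound was obtained by Bianchini and Colesanti \cite{BC-08} in the plane, and by Kotrbat\'y and Mouamine \cite{KM-26} in all dimensions.

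\subsection{Asymmetric \texorpdfstring{$L_2$}{L2}-zonoids}
Finite $L_p$-sums of segments containing the origin are called asymmetric $L_p$-zonotopes \cite{W-13}, and their Hausdorff limits are called asymmetric $L_p$-zonoids. Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN-26} conjectured that $|Z\oplus_p-Z|\le2^n|Z|$ holds on this class for every $p\ge1$. Their main result settles the case $p=2$.

\begin{restatable}{theorem}{Zonoids}\label{thm:zonoids}
Every asymmetric $L_2$-zonoid $Z\subset\R^n$ satisfies
\[
|Z\oplus_2-Z|\le2^n|Z|.
\]
The two sides are equal exactly when $Z$ lies in a hyperplane or $Z=[0,v_1]\oplus_2\dots\oplus_2[0,v_n]$ for some $v_1,\dots,v_n\in\R^n$.
\end{restatable}

This is \cite[Theorem 2]{FMMN-26}. Its discrete form \cite[Theorem 1]{FMMN-26} is a statement about the Euclidean unit ball $B_2^m$ and the orthogonal projection $P_E$ onto a subspace $E$.

\begin{restatable}{theorem}{Projections}\label{thm:projections}
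Let $1\le n\le m$. Every $n$-dimensional subspace $E\subset\R^m$ satisfies
\[
|P_EB_2^m|_n\le2^n|P_E(B_2^m\cap\R^m_+)|_n.
\]
The two sides are equal exactly when $\{i:P_Ee_i\ne0\}$ can be partitioned into nonempty sets $U_1,\dots,U_n$ so that $E=\spn(w_1,\dots,w_n)$ for some unit vectors $w_j\in\sum_{i\in U_j}\R_{>0}e_i$.
\end{restatable}

In \cite{FMMN-26}, Theorem~\ref{thm:projections} is derived from Barthe's reverse Brascamp--Lieb inequality \cite{B-98} and the classification of its extremizers by B\"or\"oczky, Kalantzopoulos and Xi \cite{BKX-23}. Theorem~\ref{thm:zonoids} is derived from the continuous version of that inequality and its equality conditions \cite{B-04}, followed by a separate volume computation for sums of $n$ two-sided segments.

We give a proof that uses none of these results, nor the mass transport and determinant inequalities behind them. Instead, we bound $|Z|$ from below by an average of the volumes of the hyperplane projections of $Z$ (Proposition~\ref{prop:average}). These projections are again asymmetric $L_2$-zonoids, so the inequality follows by induction. If $Z$ is extremal, then so are the projections in the average, and this alone determines $Z$. In particular, we never need to know when equality holds in Proposition~\ref{prop:average}.

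Section~\ref{sec:pre} fixes the notation. The comparison with projections is proved in Section~\ref{sec:hyperplanes}, and the two theorems are deduced in Sections~\ref{sec:zonoids} and~\ref{sec:orthant}.

\subsection{Related literature}
Induction through hyperplane projections is a known method for ordinary zonoids, that is, for $p=1$. It was used by Gordon, Meyer and Reisner \cite{GMR-88} in their proof of Reisner's reverse Santal\'o inequality, and by Ball \cite[Lemma 4]{Ba-91} to bound the volume of a zonotope from below. Ball's argument is the closest to ours, and we borrow its scheme. For $p=1$, the volume is exactly a weighted sum of volumes of projections. What we add is a sharp inequality that replaces this identity for $p=2$, and the treatment of equality. The pointwise estimate in Lemma~\ref{lem:normal} is a geometric form of Polyak's gradient inequality for strongly convex functions \cite{P-63}; see Remark~\ref{rem:polyak}.

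Lutwak, Yang and Zhang \cite{LYZ-04} showed how to avoid quoting the Brascamp--Lieb inequalities in related problems for even isotropic measures. Their method retains the transport map and the Ball--Barthe determinant inequality; see Li and Huang \cite{LH-26} for recent work along these lines. The paper \cite{FMMN-26} also contains partial results for $p\ne2$, and a conjecture on centrally symmetric bodies that has since been proved in \cite{KM-26}. We do not consider those questions here.

\section{Preliminaries}\label{sec:pre}
Our general reference is \cite{S-14}. We write $\|\cdot\|_2$ for the Euclidean norm, $|\cdot|_k$ for $k$-dimensional volume, $\omega_k=|B_2^k|_k$ and $a_+=\max(a,0)$. The gauge of a compact convex set $L$ containing the origin, possibly on its boundary, is $\|z\|_L=\inf\{r\ge0:z\in rL\}$.

A convex body $K\subset\R^n$, $n\ge2$, has a unique outer unit normal $\nu=\nu(x)$ at almost every boundary point $x$ with respect to the surface measure $\sigma$. For $u\in\s^{n-1}$, let $\partial_uK$ be the part of the boundary where $\ip\nu u>0$. Then, for every Borel function $f\ge0$,
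\begin{equation}\label{eq:surface}
n|K|=\int_{\partial K}h_K(\nu)\,d\sigma,
\qquad
\int_{\partial_uK}f(P_{u^\perp}x)\ip\nu u\,d\sigma(x)=\int_{P_{u^\perp}K}f(z)\,dz.
\end{equation}
The first identity is the divergence theorem for the field $x$. The second is the change of variables in Cauchy's projection formula: up to a null set, $\partial_uK$ is a graph over $P_{u^\perp}K$, and the projection has Jacobian $\ip\nu u$.

Every asymmetric $L_2$-zonoid $Z\subset\R^n$ is \emph{generated} by a finite Borel measure $\mu$ on $\s^{n-1}$, in the sense that
\begin{equation}\label{eq:generating}
h_Z^2(y)=\int\ip yv_+^2\,d\mu(v),
\qquad\text{and hence}\qquad
h_{Z\oplus_2-Z}^2(y)=\int\ip yv^2\,d\mu(v).
\end{equation}
Indeed, zonotopes correspond to finitely supported measures. The general case follows by weak compactness, because the mass
\begin{equation}\label{eq:mass}
\mu(\s^{n-1})=\sum_{i=1}^nh^2_{Z\oplus_2-Z}(e_i)
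\end{equation}
stays bounded along a convergent sequence of zonotopes. For example, the Cauchy--Schwarz inequality gives $h^2_{B_2^n\cap\R^n_+}(y)=\sum_i(y_i)_+^2$, so that
\begin{equation}\label{eq:orthant}
B_2^n\cap\R^n_+=[0,e_1]\oplus_2\dots\oplus_2[0,e_n],
\qquad
(B_2^n\cap\R^n_+)\oplus_2-(B_2^n\cap\R^n_+)=B_2^n.
\end{equation}

Let $T$ be a linear map. Since $h_{TZ}(y)=h_Z(T^*y)$, we have $T(Z\oplus_2-Z)=TZ\oplus_2-TZ$. Moreover, $TZ$ is an asymmetric $L_2$-zonoid generated by the image $\mu_T$ of $\|Tv\|_2^2\,d\mu(v)$ under $v\mapsto Tv/\|Tv\|_2$. The support of $\mu_T$ contains the direction of every nonzero vector in $T(\supp\mu)$.

If $\supp\mu$ lies in a linear hyperplane, then so do $Z$ and $Z\oplus_2-Z$. Otherwise $Z$ is full-dimensional, and $Z\oplus_2-Z$ is an ellipsoid by \eqref{eq:generating}.

\section{Inequalities for asymmetric \texorpdfstring{$L_2$}{L2}-zonoids}

\subsection{Projections onto hyperplanes}\label{sec:hyperplanes}
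In this subsection, $n\ge2$ and $Z\subset\R^n$ is an asymmetric $L_2$-zonoid, generated by $\mu$, such that $Z\oplus_2-Z=B_2^n$. We abbreviate $h=h_Z$.

\begin{lemma}\label{lem:normal}
Let $x\in Z$ and $y\in\R^n$ satisfy $\ip xy=h(y)=1$. Let $u\in\s^{n-1}$ and $P=P_{u^\perp}$. Then
\[
\ip yu^2\ge1-\|Px\|_{PZ}^2.
\]
\end{lemma}

\begin{proof}
The function $h-\ip x\cdot$ is nonnegative and vanishes at $y$. Differentiating \eqref{eq:generating}, we get $x=\nabla h(y)=\int\ip yv_+v\,d\mu(v)$. Since $(a+b)_+^2\le(a_++b)^2$ for all real $a,b$, it follows that for every $w\in\R^n$,
\begin{equation}\label{eq:quadratic}
h^2(y+w)\le\int\big(\ip yv_++\ip wv\big)^2d\mu(v)=1+2\ip xw+\|w\|_2^2.
\end{equation}
Take $w=Py-y=-\ip yuu$, and put $r=\|Px\|_{PZ}$ and $s=h(Py)=h_{PZ}(Py)$. Then $\ip xw=\ip{Px}{Py}-1\le rs-1$, so \eqref{eq:quadratic} gives
\[
\ip yu^2\ge1-2rs+s^2\ge1-r^2.\qedhere
\]
\end{proof}

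\begin{prop}\label{prop:average}
We have
\[
n|Z|\ge\frac{\omega_n}{2\omega_{n-1}}\int|P_{u^\perp}Z|_{n-1}\,d\mu(u).
\]
\end{prop}

\begin{proof}
If $u\in\supp\mu$, then $h(\nu)>0$ on $\partial_uZ$ by \eqref{eq:generating}. In the volume formula of \eqref{eq:surface}, write $h(\nu)=h(\nu)^{-1}\int\ip\nu u_+^2\,d\mu(u)$ wherever $h(\nu)>0$. Tonelli's theorem gives
\[
n|Z|=\int_{\supp\mu}\left(\int_{\partial_uZ}\frac{\ip\nu u}{h(\nu)}\,\ip\nu u\,d\sigma\right)d\mu(u).
\]
Fix $u\in\supp\mu$ and let $P=P_{u^\perp}$. By Lemma~\ref{lem:normal} with $y=\nu(x)/h(\nu(x))$, the fraction is at least $(1-\|Px\|_{PZ}^2)^{1/2}$. By the second formula of \eqref{eq:surface} and integration over level sets, the inner integral is therefore at least
\[
\int_{PZ}\sqrt{1-\|z\|_{PZ}^2}\,dz
=\int_0^1\big|\sqrt{1-t^2}\,PZ\big|_{n-1}\,dt
=\frac{\omega_n}{2\omega_{n-1}}\,|PZ|_{n-1}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:polyak}
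The following interpretation is not needed for the proofs. Inequality \eqref{eq:quadratic} is the usual quadratic upper bound for a function with Lipschitz gradient, and it is dual to the strong convexity of $V=\frac12\|\cdot\|_Z^2$. Where $V$ is differentiable, Lemma~\ref{lem:normal} reads $V(x)-\min_{x+\R u}V\le\frac12\ip{\nabla V(x)}u^2$. This is Polyak's inequality on the line $x+\R u$.
\end{remark}

\subsection{The inequality and its equality cases}\label{sec:zonoids}

\Zonoids*

\begin{proof}
If $Z$ lies in a hyperplane, both sides vanish. If $Z=[0,v_1]\oplus_2\dots\oplus_2[0,v_n]$, then $Z$ is a linear image of $B_2^n\cap\R^n_+$, and equality follows from \eqref{eq:orthant}. A measure supported on $n$ points generates a sum of this form. It is therefore enough to prove the following statement, which we do by induction on $n$.
\begin{quote}
\emph{If $Z\subset\R^n$ is full-dimensional and generated by $\mu$, then the inequality holds, and equality forces $\supp\mu$ to have exactly $n$ points.}
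\end{quote}

For $n=1$, we have $\mu=a^2\delta_{-1}+b^2\delta_1$ and $Z=[-a,b]$, where $a,b\ge0$ are not both zero. The inequality reads $\sqrt{a^2+b^2}\le a+b$, and equality forces $ab=0$.

Let $n\ge2$. An invertible linear map changes neither the ratio of the two volumes nor the number of points in the support, so we may assume that $Z\oplus_2-Z=B_2^n$. Then $\mu(\s^{n-1})=n$ by \eqref{eq:mass}. For every $u\in\s^{n-1}$, the set $P_{u^\perp}Z\oplus_2-P_{u^\perp}Z$ is the unit ball of $u^\perp$, so the induction hypothesis gives
\begin{equation}\label{eq:induction}
|P_{u^\perp}Z|_{n-1}\ge2^{1-n}\omega_{n-1}.
\end{equation}
Proposition~\ref{prop:average} now yields $|Z|\ge2^{-n}\omega_n$, which is the required inequality.

Suppose that $|Z|=2^{-n}\omega_n$, and let $A=\supp\mu$. Then \eqref{eq:induction} is an equality for $\mu$-almost every $u$, and by continuity for every $u\in A$. By the induction hypothesis applied to $\mu_{P_{u^\perp}}$, for each $u\in A$ the set $P_{u^\perp}A$ is contained in a union of $n-1$ rays from the origin.

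The set $A$ spans $\R^n$. Take any basis $u_1,\dots,u_n$ contained in $A$ and any $v=\sum_ia_iu_i\in A$. For $P=P_{u_j^\perp}$, the $n-1$ vectors $Pu_i$, $i\ne j$, are linearly independent, so they generate the $n-1$ rays covering $PA$. Since $Pv=\sum_{i\ne j}a_iPu_i$ lies on one of these rays, $a_i\ge0$ for all $i\ne j$. Using both $j=1$ and $j=2$, we conclude that every point of $A$ has nonnegative coordinates in every basis contained in $A$.

If $v$ had two positive coordinates $a_i$ and $a_k$, then replacing $u_i$ by $v$ would give a basis contained in $A$ in which $u_i$ has the negative coordinate $-a_k/a_i$. Thus the unit vector $v$ is a positive multiple of some $u_i$, and so equals it. Hence $A=\{u_1,\dots,u_n\}$.
\end{proof}

\subsection{Projections of \texorpdfstring{$B_2^m\cap\R^m_+$}{the positive part of the ball}}\label{sec:orthant}

\Projections*

\begin{proof}
Let $\lambda_i=\|P_Ee_i\|_2$. By \eqref{eq:orthant}, the set $Z=P_E(B_2^m\cap\R^m_+)$ is a full-dimensional asymmetric $L_2$-zonoid in $E$ with $Z\oplus_2-Z=P_EB_2^m$, and it is generated by
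\[
\mu=\sum_{i:\,\lambda_i>0}\lambda_i^2\,\delta_{P_Ee_i/\lambda_i}.
\]
The preceding proof gives the inequality, and shows that equality holds if and only if $\supp\mu$ has exactly $n$ points.

Suppose that $\supp\mu=\{u_1,\dots,u_n\}$. The nonempty sets $U_j=\{i:P_Ee_i\in\R_{>0}u_j\}$ partition $\{i:P_Ee_i\ne0\}$. Put $w_j=\sum_{i\in U_j}\lambda_ie_i$. Every $y\in E$ satisfies
\[
y=\sum_{i=1}^m\ip y{P_Ee_i}e_i=\sum_{j=1}^n\ip y{u_j}w_j.
\]
As $\dim E=n$, we get $E=\spn(w_1,\dots,w_n)$, and we may rescale the $w_j$ to unit length.

Conversely, unit vectors $w_1,\dots,w_n$ as in the statement have disjoint supports, so they form an orthonormal basis of $E$. For $i\in U_j$, the vector $P_Ee_i=\ip{e_i}{w_j}w_j$ is then a positive multiple of $w_j$. Hence $\supp\mu=\{w_1,\dots,w_n\}$.
\end{proof}

\end{document}
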